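# Sharp bounds for the number of independent sets in triangle-free graphs and linear hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimum number of independent sets in a triangle-free graph on $n$ vertices is $\exp\big((\tfrac{\sqrt{2\ln 2}}4+o(1))\sqrt n\ln n\big)$. We also determine the logarithm of the minimum asymptotically for every average degree $1\ll d\ll n$, and we solve the corresponding problem for linear hypergraphs of every fixed uniformity at least three. This gives the optimal constants in the counting theorems of Cooper, Dutta and Mubayi.

## 1. Introduction

Let $i(H)$ be the number of independent sets of a graph or hypergraph $H$, that is, of vertex sets containing no edge. Let $f(n)$ be the minimum of $\ln i(G)$ over all triangle-free graphs $G$ on $n$ vertices.

### Triangle-free graphs

Cooper, Dutta and Mubayi [6] proved that $\ln i(G)\ge(\frac14-o(1))\frac nd\ln^2d$ for triangle-free $G$ of average degree $d$. They also proved that
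$$\Big(\tfrac{\sqrt{\ln2}}4-o(1)\Big)\sqrt n\ln n\le f(n)\le(1+\ln 2+o(1))\sqrt n\ln n .$$
Davies, Jenssen, Perkins and Roberts [7] replaced $\frac14$ by $\frac12$ for graphs of maximum degree $d$, and deduced
$$f(n)\ge\Big(\tfrac{\sqrt{2\ln2}}4-o(1)\Big)\sqrt n\ln n. \tag{1}$$
Buys, van den Heuvel and Kang [3] proved the average-degree version: every triangle-free graph of average degree $d$ satisfies
$$\ln i(G)\ge(1-o_d(1))\frac{n\ln^2d}{2d}. \tag{2}$$

Random graphs show that (2) is sharp when $n$ is large in terms of $d$. This does not determine $f(n)$, for which the relevant degrees have order $\sqrt n\ln n$. The constant in (1) is $0.294\ldots$, while the upper bound in [6] has constant $1.693\ldots$. Using the Ramsey graphs of Hefty, Horn, King and Pfender [9] in the argument of [6], with the best blow-up factor, gives $\sqrt{2\ln2}=1.177\ldots$. This is still four times the lower bound. Our main result closes the gap.

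**Theorem 1.** $f(n)=\Big(\dfrac{\sqrt{2\ln2}}4+o(1)\Big)\sqrt n\,\ln n$.

**Theorem 2.** *Let $d=d(n)\to\infty$ with $d=o(n)$, and put*
$$\Phi(n,d)=\max\Big\{\frac{n\ln^2d}{2d},\ d\ln2\Big\}.$$
*Every $n$-vertex triangle-free graph of average degree $(1+o(1))d$ has $\ln i(G)\ge(1-o(1))\Phi(n,d)$, and some such graph has $\ln i(G)\le(1+o(1))\Phi(n,d)$.*

The new parts of Theorems 1 and 2 are the upper bounds.

### Linear hypergraphs

A hypergraph is *linear* if any two edges share at most one vertex. Fix $k\ge2$. For $(k+1)$-uniform linear hypergraphs of average degree $d$, it was shown in [6] that $\ln i(H)=\Omega_k(nd^{-1/k}\ln^{1+1/k}d)$. The possibility of sharpening this was raised in [5, §5.2]. We find the optimal constant. Put
$$\Psi(d)=c_k\frac{(\ln d)^{1+1/k}}{d^{1/k}},\qquad c_k=\frac1{(k+1)k^{1/k}} .$$

**Theorem 3.** *Fix $k\ge2$.*

*(a) Every $(k+1)$-uniform linear hypergraph with $n$ vertices and average degree at most $d$ satisfies $\ln i(H)\ge(1-o_d(1))\Psi(d)n$.*

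*(b) If $d=d(n)\to\infty$ and $d\le(n-1)/k$, then some $(k+1)$-uniform linear hypergraph with $n$ vertices and average degree $(1+o(1))d$ satisfies $\ln i(H)\le(1+o(1))\Psi(d)n$.*

Linearity forces $d\le(n-1)/k$, so (b) covers the whole range. As an example of (a), every Steiner triple system of order $n$ has at least $\exp((\frac13-o(1))\sqrt n\ln^{3/2}n)$ independent sets.

Independent sets of size $(1-o(1))n(\ln d/(kd))^{1/k}$ were recently found in uncrowded hypergraphs by Dhawan, Methuku and Vo (see [8]) and by Yu and Zhang [14]. They were found in regular set systems satisfying a sparseness condition in [16]. Even with this bound for all linear hypergraphs as input, the transference theorem of [6] gives only the constant $c_k/(k+1)^{1/k}$. A related count of independent sets of prescribed size, aimed at large deviations at the critical density, appears in [10].

### Conventions

"Whp" means with probability $1-o(1)$. We use $\sum_{j\le b}\binom Nj\le(eN/b)^b$ for $b\le N$, and the usual Chernoff–Hoeffding bounds. In particular, a binomial variable $Y$ of mean $\mu$ satisfies
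$$\Pr[Y\ge t]\le(e\mu/t)^t,\qquad \Pr[Y\le\delta\mu]\le e^{-\mu}(e/\delta)^{\delta\mu}\quad(t>0,\ 0<\delta<1).$$
Parameters are local to each section.

## 2. The triangle-free construction

**Proposition 4.** *Fix $a>0$ and let $L=\ln n$ and $d=a\sqrt n\,L$. There is a triangle-free graph $G$ on $n$ vertices with average degree $(1+o(1))d$ and*
$$\ln i(G)\le(1+o(1))\max\Big\{\frac{nL^2}{8d},\ d\ln2\Big\}.$$

We overlay two blow-ups of random graphs. This construction is due to Hefty, Horn, King and Pfender [9], building on [4]. We use a simplified deletion rule and a density larger by a factor of order $\sqrt L$. The new ingredient is a dichotomy. Each independent set either is nearly determined by a subset that behaves as in a random graph, or lies almost entirely in two neighbourhoods of size about $d/2$ each.

### 2.1 The graph

Set
$$p=\frac d{2n},\qquad m=\lceil nL^{-10}\rceil,\qquad s=\frac nm,\qquad u=\lceil\sqrt{n/L}\,\rceil,\qquad \sigma=\lceil\sqrt{nL}\,\rceil .$$
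Then $pm=\Theta(\sqrt nL^{-9})$, $p^2m=\Theta(L^{-8})$ and $uL+\sigma\ln L=o(d)$.

Let $|V|=n$ and let $W_1,W_2$ be disjoint sets of size $m$. Fix maps $\pi_i:V\to W_i$ with the following properties.

* **(P1)** All fibres have size $(1+o(1))s$.
* **(P2)** If $S\subseteq V$ and $|\pi_1(S)|,|\pi_2(S)|\le\sigma$, then $|S|\le3\sigma$.

Independent uniformly random maps have these properties whp. Indeed, (P1) follows from Chernoff's bound, and (P2) fails with probability at most
$$\binom m\sigma^2\binom n{3\sigma}(\sigma/m)^{6\sigma}=n^{(1+3/2-3+o(1))\sigma}=o(1).$$

Let $\Gamma_1,\Gamma_2$ be independent copies of $G(m,p)$ on $W_1,W_2$. A pair of vertices of $W_i$, not necessarily distinct, is *closed* if they have a common neighbour in $\Gamma_i$. A pair $x,y\in V$ is *$i$-adjacent* if $\pi_i(x)\pi_i(y)$ is an edge of $\Gamma_i$, and *$i$-closed* if $\pi_i(x),\pi_i(y)$ is closed.

Define $G$ on $V$ by joining the pairs that are $i$-adjacent for some $i$ and are neither $1$-closed nor $2$-closed. In a triangle, two edges would be $i$-adjacent for the same $i$, making the third $i$-closed. So $G$ is triangle-free.

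For $w\in W_i$, write $N(w)$ for its neighbourhood in $\Gamma_i$, and put $B(w)=\pi_i^{-1}(N(w))$.

### 2.2 Closed pairs

Call $\Gamma_i$ *good* if the following hold.

* **(G1)** Its degrees are at most $(1+1/L)pm$, and any two distinct vertices have at most $L$ common neighbours.
* **(G2)** Every probability measure $\nu$ on $W_i$ with all atoms at most $n^{-1/4}$ satisfies
$$(\nu\times\nu)(\text{closed pairs})\le\max_w\nu(N(w))+L^{-3}.$$

**Lemma 5.** *Whp $\Gamma_1$ and $\Gamma_2$ are good.*

*Proof.* By Chernoff's bounds, (G1) fails with probability $n^{-\omega(1)}$.

Let $h=\lceil L^{16}\rceil$. For an $h$-set $Z\subseteq W_i$ put $z_w=|N(w)\cap Z|$. We claim that whp every such $Z$ satisfies
$$\sum_{w:\,z_w\ge3}z_w\le14h,\qquad |\{w:z_w=2\}|\le h^2L^{-5}+h. \tag{3}$$

Fix $Z$. It spans at least $3h$ edges with probability at most $(h^2p)^{3h}=n^{-(3/2-o(1))h}$. Otherwise $\sum_{w\in Z}z_w\le6h$.

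The variables $z_w$ with $w\notin Z$ are independent and distributed as $\mathrm{Bin}(h,p)$. Let $Y$ be the sum of those that are at least $3$. With $\lambda=n^{1/7}$,
$$\mathbb E\lambda^Y\le\Big(1+\sum_{j\ge3}(hp\lambda)^j\Big)^m\le\exp(n^{-1/14+o(1)})\le2 .$$
Hence $\Pr[Y\ge8h]\le2n^{-8h/7}$. The number of $w\notin Z$ with $z_w=2$ is binomial with mean $O(h^2L^{-8})$. It exceeds $h^2L^{-5}$ with probability at most $\exp(-h^2L^{-5})\le n^{-2h}$. A union bound over at most $n^h$ sets $Z$ proves the claim.

Now fix a graph satisfying (G1) and (3). Let $\nu$ be as in (G2) and put $\theta=\max_w\nu(N(w))$. Sample $h$ points independently from $\nu$. With probability at least
$$1-h^2n^{-1/4}-m\exp(-2hL^{-8})=1-o(L^{-4}),$$
they form an $h$-set $Z$ with $z_w\le(\theta+L^{-4})h$ for all $w$.

In that case, the number of closed ordered pairs of distinct sample points is at most $\sum_wz_w(z_w-1)$. By (3), the vertices with $z_w\le hL^{-5}$ contribute $O(h^2L^{-5})$, and there are at most $14L^5$ other vertices. By inclusion–exclusion and (G1), the sum of $z_w$ over these other vertices is at most
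$$h+(14L^5)^2L=(1+O(L^{-5}))h.$$
Thus $\sum_w z_w(z_w-1)\le(\theta+O(L^{-4}))h^2$. Taking expectations over the sample and dividing by $h(h-1)$ gives (G2). ∎

Suppose $\Gamma_i$ is good. By (P1) and (G1), for distinct $w,w'\in W_i$,
$$|B(w)|\le(1+o(1))d/2,\qquad |B(w)\cap B(w')|\le2sL. \tag{4}$$
Let $S\subseteq V$ with $|S|\ge u$. The image under $\pi_i$ of the uniform measure on $S$ has atoms at most $2s/u\le n^{-1/4}$. So (G2) gives
$$|\{(x,y)\in S^2: x,y\text{ is $i$-closed}\}|\le|S|\max_{w\in W_i}|S\cap B(w)|+L^{-3}|S|^2. \tag{5}$$
If $\pi_i$ is injective on $S$, then $|S\cap B(w)|\le2pm\le L^{-3}|S|$. In that case
$$S\text{ contains at most }L^{-3}|S|^2\text{ unordered $i$-closed pairs of distinct vertices.} \tag{6}$$

Whether a pair is closed depends on the same random edges that must be present to destroy independence. The next lemma handles this dependence.

**Lemma 6.** *For every $\varepsilon>0$ there is $\eta>0$ such that the following holds. Let $X$ contain each element of a finite set $\Omega$ independently with probability $p$, and let $P\subseteq\Omega$. Suppose each $e\in P$ has a fixed family of "witnesses", which are two-element subsets of $\Omega\setminus\{e\}$. Let $C(X)$ be the set of $e\in P$ having a witness contained in $X$. Then*
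$$\Pr\big[X\cap P\subseteq C(X)\text{ and }|C(X)|\le\eta|P|\big]\le17e^{-(1-\varepsilon)p|P|}.$$

*Proof.* Let $\mu=p|P|$, which we may assume is positive. Choose $\delta\in(0,1)$ with $\delta\ln(e/\delta)\le\varepsilon$. Then $\Pr[|X\cap P|\le\delta\mu]\le e^{-(1-\varepsilon)\mu}$. Let $\mathcal E$ be the event in the statement intersected with $\{|X\cap P|>\delta\mu\}$.

Let $X'$ be a uniformly random subset of $X$, and put $Y=|C(X')\cap(X\setminus X')|$. Given $X\in\mathcal E$, each element of $X\cap P$ is counted by $Y$ with probability at least $1/8$. Since $Y\le|X\cap P|$, we have $Y\ge|X\cap P|/16$ with probability at least $1/16$. Also $C(X')\subseteq C(X)$. Therefore
$$\Pr[\mathcal E]\le16\Pr\big[|C(X')|\le\eta|P|\text{ and }Y\ge\delta\mu/16\big].$$
Given $X'$, the elements outside $X'$ lie in $X$ independently with probability $p/(2-p)\le p$. So the last probability is at most $(16e\eta/\delta)^{\delta\mu/16}$. This is at most $e^{-\mu}$ if $\eta$ is small enough in terms of $\delta$. ∎

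### 2.3 Two kinds of independent sets

Call $M\subseteq V$ a *transversal* if both $\pi_1$ and $\pi_2$ are injective on $M$.

**Lemma 7.** *Whp $G$ has at most $\exp((1+o(1))nL^2/(8d))$ independent transversals.*

*Proof.* There are at most $n^u=e^{o(d)}$ sets of size less than $u$. Fix a transversal $M$ of size $j\ge u$. Apply Lemma 6 with $X=E(\Gamma_1)\cup E(\Gamma_2)$ and
$$P=\binom{\pi_1(M)}2\cup\binom{\pi_2(M)}2 .$$
For $x,y\in M$, the witnesses of $\pi_i(x)\pi_i(y)$ are the possible two-edge paths from $\pi_1(x)$ to $\pi_1(y)$ in $W_1$ and from $\pi_2(x)$ to $\pi_2(y)$ in $W_2$.

If $M$ is independent, then $X\cap P\subseteq C(X)$. If both graphs are good, then (6) gives $|C(X)|\le4L^{-3}j^2=o(|P|)$. Hence, uniformly in $M$,
$$\Pr[M\text{ is independent and }\Gamma_1,\Gamma_2\text{ are good}]\le17e^{-(1-o(1))pj^2}.$$
There are at most $(en/u)^j=e^{(1+o(1))jL/2}$ choices of $M$, and
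$$\max_{j\in\mathbb R}\,(jL/2-pj^2)=\frac{L^2}{16p}=\frac{nL^2}{8d}.$$
Sum over $j$ and apply Markov's inequality and Lemma 5. ∎

**Lemma 8.** *Whp the following holds, and so does the statement with $1$ and $2$ interchanged. For every independent set $I$ with $|\pi_2(I)|\ge\sigma$, there is $w\in W_1$ with $|\pi_2(I\setminus B(w))|<u$.*

*Proof.* We first show that whp:

$(*)$ every independent $\sigma$-set $S$ on which $\pi_2$ is injective has $|S\setminus B(w)|<u$ for some $w\in W_1$.

Condition on a good $\Gamma_1$. Consider the $\sigma$-sets $S$ on which $\pi_2$ is injective and for which $\min_{w\in W_1}|S\setminus B(w)|$ equals a given $t\ge u$. Such a set is determined by a minimising $w$, the set $S\cap B(w)$, and $t$ further vertices. Since $|B(w)|\le d$ and $\sigma\le2tL$, the number of such sets is at most
$$m(ed/\sigma)^\sigma n^t=\exp(O(tL\ln L)).$$
By (5), the number of unordered pairs of distinct vertices of $S$ that are not $1$-closed is at least
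$$\tfrac12(\sigma t-L^{-3}\sigma^2-\sigma)\ge\sigma t/3.$$

Let $P$ be the set of $\pi_2$-images of these pairs. Apply Lemma 6 with $X=E(\Gamma_2)$, the witnesses of a pair being the two-edge paths joining it. If $S$ is independent, then $X\cap P\subseteq C(X)$. If $\Gamma_2$ is good, then $|C(X)|\le L^{-3}\sigma^2=o(|P|)$ by (6). So both happen with probability at most
$$17e^{-p\sigma t/4}=\exp(-\Omega(tL^{3/2})).$$
Summing over $S$ and $t$, and using Lemma 5, proves $(*)$.

Now assume $(*)$ and that $\Gamma_1$ is good, and let $I$ be as in the lemma. Choose a $\sigma$-set $S\subseteq I$ on which $\pi_2$ is injective, and let $w$ be given by $(*)$. Suppose that $\pi_2$ is injective on some $u$-set $T\subseteq I\setminus B(w)$. Add $\sigma-u$ elements of $S$ to $T$ to obtain a $\sigma$-set $S'$ on which $\pi_2$ is injective. Let $w'$ be given by $(*)$ for $S'$.

Since $T\subseteq S'\setminus B(w)$, we have $w'\ne w$. But at least $\sigma-3u$ elements of $S\cap S'$ lie in $B(w)\cap B(w')$, contradicting (4). So no such $T$ exists. ∎

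### 2.4 Proof of Proposition 4

*Average degree.* The neighbourhood of $x$ in $G$ lies in $B(\pi_1(x))\cup B(\pi_2(x))$. So with probability $1-n^{-\omega(1)}$ all degrees are at most $(1+o(1))d$. All but $o(n^2)$ pairs of vertices are transversals, and each such pair is an edge with probability
$$(2p-p^2)(1-p^2)^{2(m-2)}=(2-o(1))p.$$
The expected average degree is therefore at least $(1-o(1))d$. Markov's inequality, applied to the shortfall from the upper bound, shows that the average degree is $(1+o(1))d$ whp.

Fix an outcome with this average degree in which the conclusions of Lemmas 5, 7 and 8 hold.

*Counting.* For each independent set $I$, choose a maximal transversal $M\subseteq I$. Let $F(M)$ be the union of the fibres of $\pi_1$ and $\pi_2$ that meet $M$. By maximality, $I\subseteq F(M)$. If $|M|\le\sigma$, then $|F(M)|\le3s\sigma$, and so
$$F(M)\text{ has at most }(es)^{3\sigma}=e^{o(d)}\text{ subsets of size at most }3\sigma. \tag{7}$$

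*Case 1: $|\pi_1(I)|,|\pi_2(I)|<\sigma$.* Then $|M|<\sigma$, and $|I|\le3\sigma$ by (P2). By Lemma 7 and (7), the number of such $I$ is at most $\exp((1+o(1))nL^2/(8d)+o(d))$.

*Case 2: some projection of $I$ has size at least $\sigma$.* By symmetry, suppose $|\pi_2(I)|\ge\sigma$. Lemma 8 gives $w_1\in W_1$ with $|\pi_2(I\setminus B(w_1))|<u$. Since $M$ is a transversal,
$$|M|\le|N(w_1)|+u\le2u.$$
There is also $w_2\in W_2$ with $|\pi_1(I\setminus B(w_2))|<\sigma$. This follows from Lemma 8 if $|\pi_1(I)|\ge\sigma$, and is trivial otherwise.

By (P2), the set $I'=I\setminus(B(w_1)\cup B(w_2))$ has size at most $3\sigma$, and it lies in $F(M)$. Choose in turn $w_1$, $w_2$, $M$, $I'$ and $I\setminus I'$. By (4) and (7), the number of sets $I$ in this case is at most
$$m^2(n+1)^{2u}e^{o(d)}2^{(1+o(1))d}=2^{(1+o(1))d}.$$
Adding the two cases proves the proposition. ∎

## 3. Proofs of Theorems 1 and 2

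Let $a_*=(8\ln2)^{-1/2}$ and $d_N=a_*\sqrt N\ln N$. Let $G_N$ be the $N$-vertex graph given by Proposition 4 with $a=a_*$. The two terms in the maximum are then equal, so
$$\ln i(G_N)\le(1+o(1))d_N\ln2,\qquad d_N\ln 2=\frac{\sqrt{2\ln2}}4\sqrt N\ln N\sim\frac{N\ln^2d_N}{2d_N}. \tag{8}$$
Together with (1), this proves Theorem 1.

The lower bound in Theorem 2 follows from (2) and the fact that neighbourhoods are independent. For the upper bound we may pass to a subsequence and assume that $d/(\sqrt n\ln n)\to a\in[0,\infty]$.

If $0<a<\infty$, apply Proposition 4 and note that $\ln d\sim\frac12\ln n$.

If $a=0$, choose $N\to\infty$ with $d_N\sim d$. Then $N=o(n)$. Take $\lceil n/N\rceil$ disjoint copies of $G_N$ and delete vertices from one copy until $n$ remain. The average degree is $(1+o(1))d$. Deleting vertices does not increase $i$, so (8) gives $\ln i\le(1+o(1))n\ln^2d/(2d)$.

If $a=\infty$, use $d=o(n)$ to choose $N\to\infty$ with $d_N/N\sim d/n$. Again $N=o(n)$. Blow up each vertex of $G_N$ to an independent set of size $\lfloor n/N\rfloor$ or $b=\lceil n/N\rceil$, using $n$ vertices in total. The result is triangle-free with average degree $(1+o(1))d$. Its vertex set splits into $b$ parts, each inducing a copy of an induced subgraph of $G_N$. Hence
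$$\ln i\le b\ln i(G_N)\le(1+o(1))d\ln2. \qquad∎$$

## 4. Linear hypergraphs: the lower bound

We first prove Theorem 3(a) with "maximum degree at most $\Delta$" in place of "average degree at most $d$". Since $\ln i$ is additive over disjoint copies, we may assume $n\ge\Delta$. Asymptotics are as $\Delta\to\infty$, with $k$ fixed and uniformly in everything else.

We use a nibble in the tradition of [1], with equalising coin flips [11]. We track codegrees, as in the analysis of the greedy process in [2], so that no short cycles need to be removed. The counting step is the first-moment argument of [6], applied in every round instead of once.

### 4.1 Parameters

Set
$$\ell=\tfrac1k\ln\Delta,\quad \tau=\ell^{-3},\quad\delta=\ell^{-4},\quad T=\lfloor(\ell-\sqrt\ell)^{1/k}/\tau\rfloor\le\ell^{7/2},\quad x_t=t\tau .$$
Start with $R_0=\Delta^{1/k}$ and $n_0=n$. With the convention $0^0=1$, define
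$$p_t=\tau/R_t,\qquad D_{t,j}=\binom kjx_t^{k-j}R_t^j\quad(1\le j\le k),\qquad s_t=(1-p_t)^{D_{t,1}},$$
$$R_{t+1}=(1+\delta)s_tR_t,\qquad n_{t+1}=(1-\delta)s_tn_t,\qquad m_t=\lfloor(1-1/\ell)p_tn_t\rfloor .$$
As long as $t<T$ and $R_t\ge1$,
$$\ln s_t=-k\tau x_t^{k-1}+O(\ell\tau^2)=-(x_{t+1}^k-x_t^k)+O(\ell^{-5}).$$
Since $T\delta=o(1)$, induction gives, for $t\le T$,
$$\ln R_t=\ell-x_t^k+o(1)\ge\sqrt\ell-o(1),\qquad m_t=(1-o(1))\frac{\tau n}{\Delta^{1/k}}\to\infty. \tag{9}$$
Also $s_t=1-o(1)$. Since $D_{t,j}p_t^j=\binom kjx_t^{k-j}\tau^j$,
$$\sum_{j\ge1}D_{t,j}p_t^j=O(\ell^{-2}),\qquad\sum_{j\ge2}D_{t,j}p_t^j=O(\ell^{-5}). \tag{10}$$
Call a quantity *negligible* if it is at most $\ell^{-\omega(1)}$. By (9) and $n\ge\Delta$, the quantities $1/R_t$, $p_t$ and $1/(p_tn_t)$ are negligible.

A *$t$-state* is a linear hypergraph with edge sizes in $\{2,\dots,k+1\}$ such that:

1. it has at least $n_t$ vertices;
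2. each vertex lies in at most $\Delta$ edges, of which at most $D_{t,j}$ have size $j+1$, for each $j$;
3. in the graph formed by the edges of size two, any two distinct vertices have at most $t\ell^2$ common neighbours.

Since $k\ge2$, the hypergraph $H$ has no edges of size two, and it is a $0$-state.

### 4.2 One round

Let $F$ be a $t$-state on a set $U$, where $t<T$. Call an $m_t$-set $J\subseteq U$ *extendable* if there is a $(t+1)$-state $F'$ on a subset of $U\setminus J$ such that $J\cup I'$ is independent in $F$ whenever $I'$ is independent in $F'$.

**Lemma 9.** *For large $\Delta$, there are at least $\frac12p_t^{-m_t}$ extendable sets.*

*Proof.* We drop the index $t$ from $p,s,x,R$ and $D_j$. Let $A$ contain each vertex of $U$ independently with probability $p$. A given $m_t$-set lies in $A$ with probability $p^{m_t}$. It therefore suffices to show that $A$ contains an extendable set whp.

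Let $N(v)$ be the neighbourhood of $v$ in the graph of edges of size two. Give each $v$ an independent coin with heads probability $(1-p)^{D_1-|N(v)|}$. Call $v$ *free* if its coin shows heads and $N(v)\cap A=\emptyset$. Call $v$ *blocked* if $e\setminus\{v\}\subseteq A$ for some edge $e\ni v$.

Let $J^*$ be the set of unblocked vertices of $A$, and let $W$ be the set of free, unblocked vertices outside $A$. Define a hypergraph $F^*$ on $W$ whose edges are the nonempty sets $e\setminus A$, where $e$ is an edge of $F$ contained in $A\cup W$.

The edges of $F^*$ have size at least two, because vertices of $W$ are unblocked. It is linear and has maximum degree at most $\Delta$. If $I'$ is independent in $F^*$, then $J^*\cup I'$ is independent in $F$. Indeed, an edge inside $J^*$ would block its own vertices, and any other edge inside $J^*\cup I'$ would give an edge of $F^*$ inside $I'$.

For $|S|\le2k$, property 3 gives
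$$0\le\sum_{v\in S}|N(v)|-\Big|\bigcup_{v\in S}N(v)\Big|\le\binom{2k}2T\ell^2.$$
Hence, for some negligible $\xi$,
$$s^{|S|}\le\Pr[\text{all vertices of $S$ are free}]\le(1+\xi)s^{|S|}. \tag{11}$$

*Degrees.* Fix $v\in U$ and $1\le j\le k$. For an edge $e\ni v$ and a $j$-set $S\subseteq e\setminus\{v\}$, put $Q=e\setminus(S\cup\{v\})$. Let $Y_{e,S}$ be the indicator that all vertices of $S$ are free and $Q\subseteq A$. The sum $Y$ of these indicators bounds the number of edges of size $j+1$ at $v$ in $F^*$.

By linearity, no edge of size two joins $Q$ to $S$. So $\mathbb EY_{e,S}=p^{|Q|}\Pr[\text{all of $S$ is free}]$, and (11) gives $\mathbb EY\le(1+\xi)D^*$, where
$$D^*=s^j\sum_{r=j}^k\binom rjD_rp^{r-j}=\binom kj(x+\tau)^{k-j}(sR)^j .$$

For distinct edges $e,e'\ni v$, the corresponding sets $S,Q,S',Q'$ are pairwise disjoint. The events "$Q\cup Q'\subseteq A$" and "all of $S\cup S'$ is free" are either incompatible or independent. By (11),
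$$\mathbb E[Y_{e,S}Y_{e',S'}]\le(1+\xi)p^{|Q|+|Q'|}s^{2j}\le(1+\xi)\,\mathbb EY_{e,S}\,\mathbb EY_{e',S'} .$$
It follows that $\operatorname{Var}Y\le2^k\,\mathbb EY+\xi(\mathbb EY)^2$. Since $D^*\ge\tau^ksR$, the quantity $1/D^*$ is negligible. Also $D_{t+1,j}\ge(1+\delta)D^*$. By Chebyshev's inequality, $\Pr[Y>D_{t+1,j}]$ is negligible.

*Codegrees.* Fix distinct $v,v'\in U$. Let $Z$ be the set of $w\notin\{v,v'\}$ for which $F$ has distinct edges $e_w\supseteq\{v,w\}$ and $e'_w\supseteq\{v',w\}$, not both of size two. These edges are unique and meet only in $w$. Put
$$Q_w=(e_w\cup e'_w)\setminus\{v,v',w\}.$$
Call $w$ a *new* common neighbour of $v,v'$ if it is a common neighbour in the graph of size-two edges of $F^*$ but not in that of $F$. Every such $w$ lies in $Z$ and has $Q_w\subseteq A$.

For $w\in Z$ we have $|Q_w|=|e_w|+|e'_w|-4\ge\min\{|e_w|,|e'_w|\}-1$. So, by (10),
$$\sum_{w\in Z}p^{|Q_w|}\le\sum_{w\in Z}\big(p^{|e_w|-1}+p^{|e'_w|-1}\big)\le2\sum_jjD_jp^j\le1 .$$
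Each $Q_w$ has at most $2k$ elements, and by linearity each vertex lies in $Q_w$ for at most $2k$ values of $w$. If $Q_w\subseteq A$ for more than $\ell^2$ values of $w$, we can therefore greedily find $h=\lceil\ell\rceil$ pairwise disjoint sets $Q_w$ inside $A$. This has probability at most $1/h!=e^{-\omega(\ell)}$.

For a given $v$, at most $(k\Delta)^2=e^{O(\ell)}$ vertices $v'$ have $Z\ne\emptyset$. So the probability that $v$ has more than $\ell^2$ new common neighbours with some vertex is negligible.

*Sizes.* Call $v\in W$ *bad* if it violates one of the degree bounds $D_{t+1,j}$ in $F^*$, or has more than $\ell^2$ new common neighbours with some vertex. Let $F'$ be the subhypergraph of $F^*$ induced by the vertices that are not bad. It has properties 2 and 3 of a $(t+1)$-state.

By (11) and Chebyshev's inequality, whp at least $(1-\delta/2)s|U|$ vertices are free. A free vertex outside $F'$ lies in $A$, is bad, or is blocked by an edge of size at least three. By (10) and the estimates above, each vertex has one of these properties with probability $O(\ell^{-5})=o(\delta)$. By Markov's inequality, whp
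$$|V(F')|\ge(1-\delta)s|U|\ge n_{t+1}.$$

Finally, whp $|A|\ge(1-\frac1{2\ell})p|U|$. By (10), the expected number of blocked vertices in $A$ is $O(\ell^{-2}p|U|)$. So whp $|J^*|\ge m_t$. When these events hold, every $m_t$-subset of $J^*$ is extendable. ∎

### 4.3 Counting

Iterate Lemma 9, fixing one next state for each extendable set. This gives at least $\prod_{t<T}\frac12p_t^{-m_t}$ sequences $(J_0,\dots,J_{T-1})$ of disjoint sets, with $|J_t|=m_t$, whose union is independent in $H$. Each union arises from at most $T^{\sum_t m_t}$ sequences. By (9), and since $\ln (\tau T)=O(\ln\ell)=o(\sqrt\ell)$,
$$\ln i(H)\ge\sum_{t<T}\Big(m_t\ln\frac{R_t}{\tau T}-\ln2\Big)=(1-o(1))\frac n{\Delta^{1/k}}\sum_{t<T}\tau(\ell-x_t^k).$$
The last sum is at least
$$\int_0^{x_T}(\ell-x^k)\,dx=(1-o(1))\frac k{k+1}\ell^{1+1/k}.$$
Substituting $\ell=\frac1k\ln\Delta$, we conclude that every $(k+1)$-uniform linear hypergraph of maximum degree at most $\Delta$ satisfies
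$$\ln i(H)\ge(1-o(1))\Psi(\Delta)n. \tag{12}$$

### 4.4 Average degree

A reduction of this kind for the independence number appears in [15]. We give a direct argument for $i(H)$.

Let $H$ have average degree at most $d$. Fix $\varepsilon\in(0,1)$, put $\beta=k+1+\varepsilon$, and choose $\rho_0>0$ with $(2\rho_0)^\varepsilon\le2^{-k-1}$. By taking disjoint copies we may assume $n\ge1/\rho_0$. Choose a minimal vertex set $U$ such that
$$\rho:=|U|/n\ge\rho_0\qquad\text{and}\qquad e(H[U])\le\frac{dn}{k+1}\rho^\beta .$$
Such a set exists, since $V(H)$ satisfies both conditions.

If $\rho\ge2\rho_0$, then removing any vertex from $U$ violates the second condition. So each degree in $H[U]$ is at most
$$\frac{dn}{k+1}\big(\rho^\beta-(\rho-1/n)^\beta\big)\le(1+\varepsilon)d\rho^k=:\Delta.$$
In this case put $U'=U$.

If $\rho<2\rho_0$, then $H[U]$ has average degree at most $d\rho^{k+\varepsilon}$. At least half its vertices have degree at most $2d\rho^{k+\varepsilon}\le d(\rho/2)^k=:\Delta$. In this case let $U'$ be the set of these vertices.

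In both cases $H[U']$ has maximum degree at most $\Delta=\Theta_{k,\varepsilon}(d)$, and
$$|U'|\Delta^{-1/k}\ge n((1+\varepsilon)d)^{-1/k}.$$
Apply (12) to $H[U']$. Letting $d\to\infty$ and then $\varepsilon\to0$ proves Theorem 3(a). ∎

## 5. Linear hypergraphs: the upper bound

We place random small designs inside the blocks of a larger one, in the spirit of Phelps and Rödl [12].

Fix $c\in(0,1]$ and let $q\to\infty$ through primes. By Wilson's theorem [13], a Steiner system $S(2,k+1,v)$ exists for every large $v\equiv1\pmod{k(k+1)}$. Adding isolated vertices and deleting edges gives a linear $(k+1)$-uniform hypergraph $P$ on $q$ vertices with average degree $(c+o(1))q/k$.

Place an independent, uniformly random copy of $P$ on each of the $q^2+q$ lines of the affine plane $\mathbb F_q^2$. The union $H$ is linear, with $N=q^2$ vertices and average degree $D\sim cN/k$. Put $\ell=\frac1k\ln D$ and $\alpha=(\ell/D)^{1/k}$.

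Fix a set $S$ of size $\theta N$, where $\theta=y\alpha$ and $\frac12\le y\le3$. The number of points of $S$ on a uniformly random line has mean $\theta q$. Its variance is at most $\theta q$, because two points lie on exactly one line. Since $k\ge2$, we have $\theta q\to\infty$. So all but an $o(1)$ fraction of the lines contain $(1+o(1))\theta q$ points of $S$.

Consider such a line. The hypergraph $P$ has $\Theta(q^2)$ edges and $O(q^3)$ intersecting pairs of edges. By Bonferroni's inequality, the copy of $P$ on this line has an edge inside $S$ with probability at least
$$(1-o(1))e(P)\theta^{k+1}-O(q^3\theta^{2k+1}+q^4\theta^{2k+2})=(1-o(1))e(P)\theta^{k+1}.$$
Here we used $q\theta^k\to0$ and $q^2\theta^{k+1}\to0$. The copies on different lines are independent and $e(H)=ND/(k+1)$, so
$$\Pr[S\text{ is independent}]\le\exp\Big(-(1-o(1))\frac{y^{k+1}}{k+1}\,\ell\alpha N\Big).$$

There are at most $(e/\theta)^{\theta N}=\exp((1+o(1))y\ell\alpha N)$ sets of this size. The function $y-y^{k+1}/(k+1)$ has maximum $k/(k+1)$ on $[0,\infty)$ and is negative for $y\ge2$. Thus whp no set of size $\lceil2\alpha N\rceil$ is independent. There are only $\exp((\frac12+o(1))\ell\alpha N)$ sets of size at most $\alpha N/2$. Summing over the remaining sizes and applying Markov's inequality, we get whp
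$$\ln i(H)\le\Big(\frac k{k+1}+o(1)\Big)\ell\alpha N=(1+o(1))\Psi(D)N .$$

To prove Theorem 3(b), pass to a subsequence along which $kd/n\to c\in[0,1]$.

If $c>0$, take $q$ to be the least prime with $q\ge\sqrt n$, and delete $q^2-n=o(n)$ vertices from $H$. This removes $o(n^2)$ of its $\Theta(n^2)$ edges.

If $c=0$, use the construction with constant $1$ and a prime $q$ with $q^2\sim kd$. Take $\lceil n/q^2\rceil$ disjoint copies and delete vertices from one copy until $n$ remain.

In both cases the average degree is $(1+o(1))d$ and $\ln i\le(1+o(1))\Psi(d)n$. ∎

## References

1. M. Ajtai, J. Komlós, J. Pintz, J. Spencer, E. Szemerédi, *Extremal uncrowded hypergraphs*, J. Combin. Theory Ser. A 32 (1982).
2. P. Bennett, T. Bohman, *A note on the random greedy independent set algorithm*, Random Structures Algorithms 49 (2016).
3. P. Buys, J. van den Heuvel, R. J. Kang, *Triangle-free graphs with the fewest independent sets*, arXiv:2503.10002.
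4. M. Campos, M. Jenssen, M. Michelen, J. Sahasrabudhe, *A new lower bound for the Ramsey numbers $R(3,k)$*, preprint, 2025.
5. E. Cohen, W. Perkins, M. Sarantis, P. Tetali, *On the number of independent sets in uniform, regular, linear hypergraphs*, arXiv:2001.00653.
6. J. Cooper, K. Dutta, D. Mubayi, *Counting independent sets in hypergraphs*, arXiv:1310.6672.
7. E. Davies, M. Jenssen, W. Perkins, B. Roberts, *On the average size of independent sets in triangle-free graphs*, arXiv:1606.01043.
8. A. Dhawan, A. Methuku, M.-Q. Vo, *List coloring uncrowded hypergraphs at the shattering threshold*, arXiv:2606.18048.
9. Z. Hefty, P. Horn, D. King, F. Pfender, *Improving $R(3,k)$ in just two bites*, arXiv:2510.19718.
10. M. Kwan, H. T. Pham, *Nonlinear lower-tail large deviations at criticality*, arXiv:2610.10233.
11. M. Molloy, B. Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002.
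12. K. T. Phelps, V. Rödl, *Steiner triple systems with minimum independence number*, Ars Combin. 21 (1986).
13. R. M. Wilson, *An existence theory for pairwise balanced designs, III*, J. Combin. Theory Ser. A 18 (1975).
14. J. Yu, J. Zhang, *On independent sets in uncrowded uniform hypergraphs*, arXiv:2606.18171.
15. J. Yu, J. Zhang, *Hypergraph independence bounds: from maximum degree to average degree*, arXiv:2604.28046.
16. *Maximal independent sets in set systems*, arXiv:2611.20167.
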